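\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\1}{\mathbf{1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of Frank's characterization]{A short proof of Frank's characterization of $\dot W^{1,p}(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank characterized $\dot W^{1,p}(\R^d)$, $1<p<\infty$, by a weak-type bound for mean oscillations on balls, and expressed $\|\nabla f\|_{L^p}$ as a limit involving their level sets. We give a short proof of the full statement. The weak-type bound, used on one dyadic range of radii at a time, already forces the function to be weakly differentiable. A change of variables then reduces the theorem to Fatou's lemma and dominated convergence.
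\end{abstract}

\maketitle

\section{Main result and discussion}

Let $d\geq 1$. We write $W^{1,1}_\loc(\R^d)$ for the set of real-valued, locally integrable functions whose distributional gradient is again locally integrable, and $\dot W^{1,p}(\R^d)$ for the subset on which $\nabla f\in L^p(\R^d)$. The purpose of this note is to simplify the proof of a theorem of Frank \cite{Fr1}, which describes the latter space in terms of mean oscillations.

Let $B_r(a)$ be the open ball with center $a$ and radius $r$, and let $f_B=\fint_B f\,dx$ be the average of $f\in L^1_\loc(\R^d)$ over a ball $B$. On the half-space $\R^{d+1}_+=\R^d\times(0,\infty)$ consider the continuous function and the measure
$$
m_f(a,r):=\fint_{B_r(a)}\big|f(x)-f_{B_r(a)}\big|\,dx\,,
\qquad
d\nu_p(a,r):=\frac{da\,dr}{r^{p+1}}\,.
$$
The condition $m_f\in L^p_{\rm weak}(\R^{d+1}_+,\nu_p)$ means that $\kappa^p\nu_p(\{m_f>\kappa\})$ is a bounded function of $\kappa>0$. Constants implicit in $\lesssim$ and $\simeq$ depend on $d$ and $p$ alone.

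\begin{theorem}[Frank]\label{main}
Let $1<p<\infty$. A function $f\in L^1_\loc(\R^d)$ belongs to $\dot W^{1,p}(\R^d)$ if and only if $m_f\in L^p_{\rm weak}(\R^{d+1}_+,\nu_p)$. In this case
\begin{equation}\label{eq:main}
\|\nabla f\|_{L^p(\R^d)}^p\simeq\sup_{\kappa>0}\kappa^p\nu_p(\{m_f>\kappa\})
\end{equation}
and
\begin{equation}\label{eq:lim}
\lim_{\kappa\to0}\kappa^p\nu_p(\{m_f>\kappa\})=c_{d,p}\,\|\nabla f\|_{L^p(\R^d)}^p\,,
\end{equation}
where
$$
c_{d,p}:=\frac{b_d^{\,p}}{p}\,,
\qquad
b_d:=\frac1{\sqrt\pi}\,\frac{\Gamma(\frac{d+2}2)}{\Gamma(\frac{d+3}2)}\,.
$$
\end{theorem}

\emph{Remarks.} (a) The idea is to ask very little of the step that produces a gradient. We only show that the weak-type bound implies $f\in W^{1,1}_\loc(\R^d)$, and a crude estimate suffices for this. For every such $f$, the quotient $m_f(a,r)/r$ tends to $b_d|\nabla f(a)|$ almost everywhere as $r\to0$. Fatou's lemma then gives $\nabla f\in L^p(\R^d)$, and dominated convergence, applied to the same integral, gives \eqref{eq:lim}.

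(b) Apart from basic integration theory, mollification and the duality of Lebesgue spaces, we use three textbook facts. The first is Poincar\'e's inequality \cite[Section 5.8.1]{Ev},
\begin{equation}\label{eq:poincare}
m_u(a,r)\leq C_d\,r\fint_{B_r(a)}|\nabla u|\,dx
\qquad\text{for}\ u\in W^{1,1}_\loc(\R^d)\,.
\end{equation}
The second is Lebesgue's theorem that, for locally integrable $G$, almost every $a$ is a Lebesgue point, that is, $\fint_{B_r(a)}|G-G(a)|\,dx\to0$ as $r\to0$. The third is the bound $\|\mathcal MG\|_{L^p}\lesssim\|G\|_{L^p}$, $1<p<\infty$, for the maximal function $\mathcal MG(a):=\sup_{r>0}\fint_{B_r(a)}|G|\,dx$. For the last two, see \cite[Chapter I, \S1]{St}.

(c) Frank has recently shown \cite{Fr2} that $f\in\dot W^{1,p}(\R^d)$ follows even from the finiteness of $\liminf_{\kappa\to0}\kappa^p\nu_p(\{m_f>\kappa\})$. That refinement is not part of Theorem~\ref{main}, and we neither use nor reprove it.

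\medskip

The two subsections below compare the argument with earlier ones and record what is borrowed. The proof itself occupies Sections \ref{sec:lower} and \ref{sec:upper}, one for each implication.

\subsection{Earlier proofs}

For $p=d\geq2$, a discrete form of the weak-type condition arose in the work of Rochberg and Semmes \cite{RoSe} on singular values of commutators. Its equivalence with $f\in\dot W^{1,d}(\R^d)$ was stated, with a sketch of proof, in the appendix of \cite{CoSuTe}.

The proof of Theorem \ref{main} in \cite{Fr1} passes through smooth functions twice. A localized form of \eqref{eq:lim} is first obtained for functions with Lipschitz gradient, from a second order Taylor estimate and an analysis of the resulting quadratic inequalities. Distant balls are estimated separately, and a density theorem extends \eqref{eq:lim} to $\dot W^{1,p}(\R^d)$. For the sufficiency of the weak-type condition, the localized formula is applied to mollifications of $f$. This requires the condition to be stable under convolution, which is shown by renorming $L^p_{\rm weak}$. Hyt\"onen and Korte \cite{HyKo} adapt this outline to metric measure spaces; for further extensions see \cite{LiXiYa,HyYaYuZh}.

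A second proof of sufficiency is contained in \cite{Fr2}. To reach the stronger result in Remark (c), it constructs a mollifier as an infinite convolution, iterates an inequality through all dyadic scales, and removes a boundedness assumption by truncation. It relies on \cite{Fr1} for necessity and for \eqref{eq:lim}.

The proof below needs no Taylor estimate, tail estimate, density theorem, renorming, iteration or truncation. The asymptotics are computed once, for $f$ itself, and serve both implications.

\subsection{Sources of the ingredients}

The bound $m_f(a,r)\lesssim r\mathcal M|\nabla f|(a)$ and its use for one half of \eqref{eq:main} are taken from \cite[Section 2]{Fr1}. Deriving a limit formula by rescaling and dominated convergence goes back to Nguyen \cite{Ng} in the case of differences. Dom\'inguez and Milman \cite{DoMi} give an abstract principle based on a maximal bound and pointwise convergence. It is noted in \cite{Fr1}, following a remark of Yung, that this principle yields \eqref{eq:lim} for regular $f$ but does not address sufficiency. Pointwise versions for $C^1_c$ functions appear in \cite{Wa}. The convergence in Lemma \ref{pointwise} is a form of the Calder\'on--Zygmund differentiability theorem \cite{CaZy}, and we prove it by the standard argument.

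Estimating the gradient of a regularization by $m_f$ is also a known device; see \cite[Section 3]{HyKo}. In particular, the inclusion \eqref{eq:inclusion} is the opening step in the proof of \cite[Lemma 2]{Fr2}, where it is summed over all dyadic scales. Our contribution is the observation that, for Theorem \ref{main}, the scales need not be combined at this stage. A single one gives a bound in weak $L^p$, this is enough for weak differentiability, and Fatou's lemma supplies the strong $L^p$ bound afterwards.

\section{The lower bound on $\|\nabla f\|_{L^p}$ and the limit}\label{sec:lower}

From now on $1<p<\infty$ is fixed, and for $f\in L^1_\loc(\R^d)$ we abbreviate
$$
g_r(a):=r^{-1}m_f(a,r)\,.
$$

\begin{lemma}\label{pointwise}
Let $f\in W^{1,1}_\loc(\R^d)$. Then $g_r\leq C_d\,\mathcal M|\nabla f|$ for all $r>0$, and
$$
\lim_{r\to0}g_r(a)=b_d\,|\nabla f(a)|
\qquad\text{for almost every}\ a\in\R^d\,.
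$$
\end{lemma}

\begin{proof}
Let $v\in\R^d$ and $\ell(x):=v\cdot x$. With $\omega_n=\pi^{n/2}/\Gamma(\frac{n+2}2)$, the volume of the unit ball in $\R^n$, we have
$$
\fint_{B_1(0)}|x_1|\,dx=\frac{2\,\omega_{d-1}}{\omega_d}\int_0^1 s\,(1-s^2)^{\frac{d-1}2}\,ds=\frac{2\,\omega_{d-1}}{(d+1)\,\omega_d}=b_d\,.
$$
Hence, by translation, rotation and scaling, $m_\ell(a,r)=b_d\,r|v|$. Since $u\mapsto m_u(a,r)$ is a seminorm, \eqref{eq:poincare} with $u=f-\ell$ gives
$$
\big|g_r(a)-b_d|v|\big|\leq r^{-1}m_{f-\ell}(a,r)\leq C_d\fint_{B_r(a)}|\nabla f(x)-v|\,dx\,.
$$
The choice $v=0$ proves the first assertion. The choice $v=\nabla f(a)$ proves the second one at each Lebesgue point $a$ of $\nabla f$.
\end{proof}

The substitution $r=\kappa/\lambda$ turns $\kappa^pr^{-p-1}\,dr$ into $\lambda^{p-1}\,d\lambda$, and the condition $m_f(a,r)>\kappa$ into $g_{\kappa/\lambda}(a)>\lambda$. Therefore
\begin{equation}\label{eq:scaling}
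\kappa^p\nu_p(\{m_f>\kappa\})=\int_{\R^d}\int_0^\infty\1\big(g_{\kappa/\lambda}(a)>\lambda\big)\,\lambda^{p-1}\,d\lambda\,da\,.
\end{equation}
We will compare this with the identity, valid for measurable $h\geq0$,
\begin{equation}\label{eq:cake}
\frac1p\int_{\R^d}h(a)^p\,da=\int_{\R^d}\int_0^\infty\1\big(h(a)>\lambda\big)\,\lambda^{p-1}\,d\lambda\,da\,.
\end{equation}
If $f\in W^{1,1}_\loc(\R^d)$, then Lemma \ref{pointwise} implies that
\begin{equation}\label{eq:ae}
\lim_{\kappa\to0}\1\big(g_{\kappa/\lambda}(a)>\lambda\big)=\1\big(b_d|\nabla f(a)|>\lambda\big)
\qquad\text{for almost every}\ (a,\lambda)\,.
\end{equation}
Indeed, this holds whenever $a$ is a Lebesgue point of $\nabla f$ and $\lambda\neq b_d|\nabla f(a)|$.

\begin{proof}[Proof of Theorem \ref{main}. First part]
Assume that $f\in\dot W^{1,p}(\R^d)$. By Lemma \ref{pointwise}, the integrand in \eqref{eq:scaling} is bounded, for every $\kappa$, by the integrand in \eqref{eq:cake} with $h=C_d\,\mathcal M|\nabla f|$. Thus
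$$
\sup_{\kappa>0}\kappa^p\nu_p(\{m_f>\kappa\})\leq\frac{C_d^p}{p}\,\big\|\mathcal M|\nabla f|\big\|_{L^p(\R^d)}^p\lesssim\|\nabla f\|_{L^p(\R^d)}^p<\infty\,.
$$
This proves that $m_f\in L^p_{\rm weak}(\R^{d+1}_+,\nu_p)$, together with one half of \eqref{eq:main}. It also shows that the majorant is integrable, so we may let $\kappa\to0$ in \eqref{eq:scaling} by dominated convergence. By \eqref{eq:ae} and \eqref{eq:cake} with $h=b_d|\nabla f|$, the result is \eqref{eq:lim}.
\end{proof}

\section{The upper bound on $\|\nabla f\|_{L^p}$}\label{sec:upper}

For the converse we want to use \eqref{eq:ae} again, so we must show that $f$ has a locally integrable gradient.

\begin{lemma}\label{regularity}
Let $f\in L^1_\loc(\R^d)$ with $A:=\sup_{\kappa>0}\kappa^p\nu_p(\{m_f>\kappa\})<\infty$. Then $f\in W^{1,1}_\loc(\R^d)$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(B_1(0))$ with $\int\phi\,dx=1$, and put $\phi_t:=t^{-d}\phi(\cdot/t)$ and $f_t:=\phi_t*f$. Since $\nabla\phi_t$ has integral zero and is supported in $B_t(0)$, we have, for $t<r<2t$,
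$$
|\nabla f_t(a)|=\bigg|\int_{B_r(a)}\nabla\phi_t(a-x)\,\big(f(x)-f_{B_r(a)}\big)\,dx\bigg|\leq\frac Kt\,m_f(a,r)
$$
with $K:=2^d\omega_d\|\nabla\phi\|_{L^\infty}$. Consequently, for every $\lambda>0$,
\begin{equation}\label{eq:inclusion}
\{|\nabla f_t|>\lambda\}\times(t,2t)\subset\{m_f>\lambda t/K\}\,.
\end{equation}
The left side has $\nu_p$-measure $p^{-1}(1-2^{-p})\,t^{-p}\,|\{|\nabla f_t|>\lambda\}|$, and the right side has $\nu_p$-measure at most $AK^p\lambda^{-p}\,t^{-p}$. The powers of $t$ cancel, and so
\begin{equation}\label{eq:weak}
|\{|\nabla f_t|>\lambda\}|\leq A'\lambda^{-p}
\qquad\text{for all}\ t,\lambda>0\,,
\end{equation}
where $A':=p(1-2^{-p})^{-1}K^pA$.

Now fix $1<q<p$ and a ball $B$. By \eqref{eq:weak}, for all $t>0$,
$$
\int_B|\nabla f_t|^q\,dx\leq|B|+qA'\int_1^\infty\lambda^{q-p-1}\,d\lambda=:L^q<\infty\,.
$$
As $f_t\to f$ in $L^1_\loc(\R^d)$, H\"older's inequality gives, for $\Phi\in C_c^\infty(B,\R^d)$,
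$$
\bigg|\int_Bf\operatorname{div}\Phi\,dx\bigg|=\lim_{t\to0}\bigg|\int_B\nabla f_t\cdot\Phi\,dx\bigg|\leq L\,\|\Phi\|_{L^{q'}(B)}\,.
$$
Since $q'=q/(q-1)$ is finite, duality shows that $\nabla f\in L^q(B)\subset L^1(B)$. The ball was arbitrary, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. Second part]
Assume that $m_f\in L^p_{\rm weak}(\R^{d+1}_+,\nu_p)$. By Lemma \ref{regularity}, $f\in W^{1,1}_\loc(\R^d)$, so \eqref{eq:ae} holds. Applying Fatou's lemma in \eqref{eq:scaling}, and using \eqref{eq:cake} with $h=b_d|\nabla f|$, we obtain
$$
c_{d,p}\int_{\R^d}|\nabla f|^p\,dx\leq\liminf_{\kappa\to0}\kappa^p\nu_p(\{m_f>\kappa\})\leq\sup_{\kappa>0}\kappa^p\nu_p(\{m_f>\kappa\})<\infty\,.
$$
Hence $f\in\dot W^{1,p}(\R^d)$, and the remaining half of \eqref{eq:main} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CaZy} A. P. Calder\'on, A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}. Studia Math. \textbf{20} (1961), 171--225.

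\bibitem{CoSuTe} A. Connes, D. Sullivan, N. Teleman, \emph{Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes}. Topology \textbf{33} (1994), 663--681.

\bibitem{DoMi} \'O. Dom\'inguez, M. Milman, \emph{New Brezis--Van Schaftingen--Yung--Sobolev type inequalities connected with maximal inequalities and one parameter families of operators}. Adv. Math. \textbf{411} (2022), Paper No.~108774.

\bibitem{Ev} L. C. Evans, \emph{Partial differential equations}. Second edition. Amer. Math. Soc., Providence, RI, 2010.

\bibitem{Fr1} R. L. Frank, \emph{A characterization of $\dot W^{1,p}(\R^d)$}. arXiv:2203.01001 (2022).

\bibitem{Fr2} R. L. Frank, \emph{Another characterization of $\dot W^{1,p}(\R^d)$}. arXiv:2610.03426 (2026).

\bibitem{HyKo} T. Hyt\"onen, R. Korte, \emph{Characterisations of Sobolev spaces and constant functions over metric spaces}. arXiv:2508.07801 (2025).

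\bibitem{HyYaYuZh} T. P. Hyt\"onen, D. Yang, W. Yuan, Y. Zhao, \emph{Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces}. arXiv:2608.24106 (2026).

\bibitem{LiXiYa} J. Li, X. Xiong, F. Yang, \emph{Schatten properties of Calder\'on--Zygmund singular integral commutator on stratified Lie groups}. arXiv:2403.11042 (2024).

\bibitem{Ng} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}. J. Funct. Anal. \textbf{237} (2006), 689--720.

\bibitem{RoSe} R. Rochberg, S. Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}. J. Funct. Anal. \textbf{86} (1989), 237--306.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, Princeton, NJ, 1970.

\bibitem{Wa} D. Wang, \emph{Pointwise endpoint limits for nonlocal operators}. arXiv:2608.02340 (2026).

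\end{thebibliography}

\end{document}
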